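# A short proof of consistency and asymptotic normality of the log-GARCH quasi-maximum likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francq, Wintenberger and Zakoïan proved that the Gaussian quasi-maximum likelihood estimator (QMLE) of the asymmetric log-GARCH$(p,q)$ model is strongly consistent and asymptotically normal. We give a short proof based on one quadratic lower bound for the criterion, valid on the whole parameter space. It needs no covering argument, uniform ergodic theorem, Hessian or moment of a volatility ratio. It also replaces their exponential moment and uniform contraction assumptions by $E(\log\epsilon_t^2)^2<\infty$, which is necessary for the information matrix to be finite.

## 1. The theorem

### Model and estimator

Let $(\eta_t)$ be i.i.d. We observe $\epsilon_1,\dots,\epsilon_n$ from the strictly stationary solution of
$$
\epsilon_t=e^{h_t/2}\eta_t,\qquad
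h_t=\omega+\sum_{i=1}^q\big(\alpha_{i+}x^+_{t-i}+\alpha_{i-}x^-_{t-i}\big)+\sum_{j=1}^p\beta_jh_{t-j},\tag{1}
$$
where $h_t=\log\sigma_t^2$ and $x_t^\pm=1_{\{\pm\epsilon_t>0\}}\log\epsilon_t^2$. The parameter $\theta=(\omega,\alpha_+,\alpha_-,\beta)$ has true value $\theta_0$. Put
$$
z_t=(x_t^+,\dots,x^+_{t-q+1},\,x_t^-,\dots,x^-_{t-q+1},\,h_t,\dots,h_{t-p+1})',\qquad Z_t=(1,z_{t-1}')'.
$$
Then $h_t=\theta_0'Z_t$ and $x_t^\pm=1_{\{\pm\eta_t>0\}}(h_t+\log\eta_t^2)$. These equations give $z_t=C_tz_{t-1}+b_t$, where $(C_t,b_t)$ is a function of $\eta_t$ and the matrix $C_t$ is bounded. Let $\gamma$ be the top Lyapunov exponent of $(C_t)$.

Write $A_\theta^\pm(z)=\sum_i\alpha_{i\pm}z^i$ and $B_\theta(z)=1-\sum_j\beta_jz^j$, abbreviated to $A_0^\pm$ and $B_0$ at $\theta_0$. With $L$ the lag operator, set
$$
h_t(\theta)=B_\theta(L)^{-1}\{\omega+A^+_\theta(L)x_t^++A^-_\theta(L)x_t^-\}.
$$
Its computable version $\tilde h_t(\theta)$ is obtained by running the recursion in (1), with parameter $\theta$, from initial values for $\epsilon_0,\dots,\epsilon_{1-q}$ and $\tilde h_0,\dots,\tilde h_{1-p}$. For a fixed integer $r_0\ge0$, a QMLE $\hat\theta_n$ is any measurable minimizer over $\Theta$ of
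$$
\sum_{t=r_0+1}^n\big\{\epsilon_t^2e^{-\tilde h_t(\theta)}+\tilde h_t(\theta)\big\}.\tag{2}
$$

### Assumptions

- **A1.** $\Theta$ is compact and contains $\theta_0$.
- **A2.** $\gamma<0$, and $B_\theta(z)\neq0$ for all $|z|\le1$ and $\theta\in\Theta$.
- **A3.** The support of $\eta_0$ contains two positive and two negative points, $E\eta_0^2=1$, and $E|\log\eta_0^2|^{s}<\infty$ for some $s>0$.
- **A4.** No root is common to all of $B_0,A_0^+,A_0^-$, and at least one of these polynomials has its full degree ($p,q,q$ respectively). This is automatic if $p=0$.
- **A5.** $E|\log\epsilon_t^2|<\infty$.
- **A6.** $\theta_0$ is interior to $\Theta$, and $\kappa_4=E\eta_0^4<\infty$.
- **A7′.** $E(\log\epsilon_t^2)^2<\infty$.

A1–A6 are the assumptions of Francq, Wintenberger and Zakoïan [1], with A4 slightly weakened. Their A7 is recalled in Section 3, where we show that it implies A7′.

The initial values may depend on $\theta$, on $n$ and on the data. For the finitely many start-up times $\min(r_0,q-p)<t\le q$ we use the following conditions.

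- **I1.** $\sup_\Theta|\tilde h_t(\theta)-h_t(\theta)|\le K$, for a finite random variable $K$ not depending on $n$.
- **I2.** Almost surely, $\tilde h_t(\cdot)$ is continuous at $\theta_0$, uniformly in $n$.

Both hold for any fixed initial values. They ask no more than the proofs in [1] use; see Section 3.

**Theorem.**

**(a)** Under A1–A5 and I1, $\hat\theta_n\to\theta_0$ almost surely.

**(b)** If A6, A7′ and I2 also hold, then $J=E[\nabla h_t(\theta_0)\nabla h_t(\theta_0)']$ is finite and positive definite, and
$$
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N\big(0,(\kappa_4-1)J^{-1}\big).
$$

### Previous results and what is new

With A7 in place of A7′, this is the main result of [1], Theorems 4.1 and 4.2. Kristensen and Rahbek [2] had treated the log-ARCH case. The later extension [3] keeps A7 and refers to [1] for the proof, apart from identifiability. The papers [4, 5] study different estimators, based on ARMA representations. The proof in [1] is the only one I know of for this theorem.

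That proof has two parts.

- Consistency follows from a compactness argument taken from [6], after an estimate of $\sup_\Theta|e^{-h_t(\theta)}-e^{-\tilde h_t(\theta)}|$.
- Normality follows from a Banach-space ergodic theorem for the Hessian. This requires moments of $\sup_\theta e^{h_t-h_t(\theta)}$ near $\theta_0$, which come from exponential moments of $h_t$ (Proposition 3.1 and Lemma 7.3 of the arXiv version). This is the reason for A7.

The new ingredient here is Lemma 2, which replaces these arguments. The criterion is a term linear in $\tilde h_t(\theta)-h_t$ plus a nonnegative term containing the exponential. A lower bound on the second term is enough, so we can truncate it instead of integrating it. The recursion then bounds it below by a quadratic form in $\theta-\theta_0$ whose matrix does not depend on $\theta$. Consistency and the $\sqrt n$ rate follow together. The weakening of A7 to A7′ is a by-product.

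Three ideas are borrowed. Lemma 1 is the usual identifiability argument, as in [1, 6]. Identity (5) is familiar from pseudo-linear regression for ARMAX models [7]. The final comparison with the minimizer of a quadratic is standard; see the proof of Theorem 5.23 in [8]. All three are proved below.

Apart from elementary facts, we use only these classical results:

- Birkhoff's ergodic theorem.
- The Furstenberg–Kesten theorem [9]: for bounded i.i.d. matrices, $N^{-1}\log\|C_t\cdots C_{t-N+1}\|\to\gamma$ a.s.
- The martingale central limit theorem [10]: for stationary ergodic square-integrable martingale differences $Y_t$, we have $n^{-1/2}\sum_{t=1}^nY_t\xrightarrow{d}\mathcal N(0,EY_1Y_1')$.

## 2. Proof

Throughout, $\delta=\theta-\theta_0$, and $\sum_t$ runs over $r_0<t\le n$. The letter $C$ denotes a constant and $K$ an a.s. finite random variable. Both may change from line to line, but neither depends on $n$, $t$ or $\theta$. Let $\mathcal F_t$ be the completed $\sigma$-field generated by $(\eta_s)_{s\le t}$. By A3, $\eta_t\ne0$ a.s.

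### 2.1. Preliminaries

**Causality.** Iteration writes $z_t$ as $C_t\cdots C_{t-N+1}z_{t-N}$ plus a function of $\eta_t,\dots,\eta_{t-N+1}$. The first term tends to $0$ in probability, because $\gamma<0$ and $(z_t)$ is stationary. So $z_t$ is a fixed measurable function of $(\eta_t,\eta_{t-1},\dots)$. Hence $Z_t$ and $h_t$ are $\mathcal F_{t-1}$-measurable, and $(\eta_t,Z_t)$ is stationary and ergodic.

**The filter.** By A1 and A2, there is $\rho\in(0,1)$ such that $|B_\theta(z)|$ is bounded away from zero on $\Theta\times\{|z|\le1/\rho\}$. Write $1/B_\theta(z)=\sum_{k\ge0}\psi_k(\theta)z^k$. Cauchy's estimates for $1/B_\theta$ and $1/B_\theta-1/B_0$ give
$$
|\psi_k(\theta)|\le C\rho^k,\qquad|\psi_k(\theta)-\psi_k(\theta_0)|\le C|\delta|\rho^k.\tag{3}
$$
Consequently, if $B_\theta(L)y_t=0$ for $t>s$, then
$$
|y_t|\le C\rho^{t-s}\max_{s-p<j\le s}|y_j|\qquad(t>s).\tag{4}
$$
To see this, reset $y_t$ to $0$ for $t\le s-p$. Then $B_\theta(L)y$ is supported on $(s-p,s]$, and we apply $B_\theta(L)^{-1}$.

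By (3) and A5, the series defining $h_t(\theta)$ converges absolutely. Applying (4) to the stationary sequence $h_t-h_t(\theta_0)$ and letting $s\to-\infty$ gives $h_t=h_t(\theta_0)$. Thus $E|Z_t|<\infty$ under A5, and $E|Z_t|^2<\infty$ under A7′.

**The log-volatility error.** Write
$$
D_t=\tilde h_t(\theta)-h_t=\Delta_t+\tau_t,\qquad \Delta_t=h_t(\theta)-h_t,\qquad\tau_t=\tilde h_t(\theta)-h_t(\theta).
$$
Subtracting the recursions gives $B_\theta(L)\Delta_t=\delta'Z_t$ for all $t$, and $B_\theta(L)\tau_t=0$ for $t>q$. Therefore
$$
D_t-\sum_{j=1}^p\beta_jD_{t-j}=\delta'Z_t\qquad(t>q).\tag{5}
$$
Inverting the filter for $\Delta_t$, and using (4) and I1 for $\tau_t$, we also get
$$
\Delta_t=\delta'\sum_{k\ge0}\psi_k(\theta)Z_{t-k},\qquad|\tau_t|\le K\rho^t\quad(t>r_0).\tag{6}
$$

**Lemma 1.** *If $v'Z_t=0$ a.s., then $v=0$.*

*Proof.* By stationarity, the relation holds for every $t$. It reads
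$$
v_1+a^+(L)x_t^++a^-(L)x_t^-+b(L)h_t=0,
$$
where the polynomials $a^+,a^-,b$ vanish at $0$ and have degrees at most $q,q,p$. Applying $B_0(L)$ shows that $P^+(L)x_t^++P^-(L)x_t^-$ is constant, where $P^\pm=B_0a^\pm+bA_0^\pm$.

Suppose $(P^+,P^-)\ne0$, and let $(c_+,c_-)$ be its first nonzero pair of coefficients. Then
$$
c_+x_t^++c_-x_t^-=\big(c_+1_{\{\eta_t>0\}}+c_-1_{\{\eta_t<0\}}\big)(h_t+\log\eta_t^2)
$$
is $\mathcal F_{t-1}$-measurable. But given $\mathcal F_{t-1}$, it is an injective function of $\eta_t$ on at least one half-line, so its conditional law is nondegenerate by A3. This contradiction gives $P^\pm=0$.

Thus $B_0$ divides $bA_0^+$ and $bA_0^-$. By the first part of A4 it divides $b$. So $b=gB_0$ and $a^\pm=-gA_0^\pm$ for a polynomial $g$ with $g(0)=0$. A nonzero $g$ has positive degree, and by the second part of A4 it would violate one of the degree bounds. Hence $g=0$, and then $v=0$. ∎

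### 2.2. The key inequality

Subtract from (2) the quantity $\sum_t(\eta_t^2+h_t)$, which does not depend on $\theta$. We find that $\hat\theta_n$ minimizes
$$
F_n(\theta)=\sum_tf_t(D_t),\qquad f_t(x)=\eta_t^2(e^{-x}-1)+x=(1-\eta_t^2)x+\eta_t^2\phi(x),
$$
where $\phi(x)=e^{-x}-1+x$. We have
$$
|\phi(x)-\tfrac12x^2|\le\tfrac14|x|^3\quad(|x|\le1),\qquad\phi(x)\ge\tfrac14\min(1,x^2)\quad(x\in\mathbb R).\tag{7}
$$
The first bound comes from the exponential series. The second follows because $\phi$ is monotone on each side of $0$. Define
$$
M_n=\sum_{k\ge0}\rho^k\Big|\sum_t(1-\eta_t^2)Z_{t-k}\Big|.
$$

**Lemma 2.** *There is $c>0$ such that, almost surely, for all large $n$,*
$$
F_n(\theta)-F_n(\theta_0)\ \ge\ cn|\delta|^2-C|\delta|M_n-K\qquad\text{for every }\theta\in\Theta.
$$

*Proof.* The series $\sum_{t\ge1}(1+\eta_t^2)\rho^t$ has finite mean, so it converges a.s. Hence (3) and (6) give
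$$
F_n(\theta_0)=\sum_tf_t(\tau_t(\theta_0))\le K,\qquad\Big|\sum_t(1-\eta_t^2)D_t\Big|\le C|\delta|M_n+K.
$$
It remains to show that $\sum_t\eta_t^2\phi(D_t)\ge cn|\delta|^2$.

Let $U_t=Z_t/|Z_t|$ and $m_t=\min_{0\le j\le p}\eta_{t-j}^2>0$. Since $|Z_t|\ge1$ and $\Theta$ is bounded, (5) gives, for $t>t_1:=r_0+p+q$,
$$
|\delta'U_t|\le\min\big(|\delta|,|\delta'Z_t|\big)\le C\min\Big(1,\max_{0\le j\le p}|D_{t-j}|\Big).
$$
By (7), it follows that $m_t(\delta'U_t)^2\le C\sum_{j=0}^p\eta_{t-j}^2\phi(D_{t-j})$. Summing over $t$ gives
$$
\delta'\Big(\frac1n\sum_{t_1<t\le n}m_tU_tU_t'\Big)\delta\le\frac Cn\sum_t\eta_t^2\phi(D_t).
$$
The matrix on the left does not depend on $\theta$, and its summands have norm at most $\eta_t^2$. By the ergodic theorem it converges a.s. to $E[m_0U_0U_0']$, which is positive definite by Lemma 1. ∎

### 2.3. Consistency and rate

Since $F_n(\hat\theta_n)\le F_n(\theta_0)$, Lemma 2 gives, a.s. for large $n$,
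$$
|\hat\theta_n-\theta_0|\le C\,\frac{M_n}{n}+\frac K{\sqrt n}.\tag{8}
$$
Each $(1-\eta_t^2)Z_{t-k}$ is integrable and has mean zero. Apply the ergodic theorem to each term $k\le N$ of $M_n$, and to the bound $|1-\eta_t^2|\sum_{k>N}\rho^k|Z_{t-k}|$ for the rest. This yields
$$
\limsup_n\frac{M_n}n\le E|1-\eta_0^2|\;E|Z_0|\sum_{k>N}\rho^k\qquad\text{a.s.}
$$
Letting $N\to\infty$ gives $M_n/n\to0$ a.s. With (8), this proves (a).

Now assume the hypotheses of (b). For each $k$, the variables $(1-\eta_t^2)Z_{t-k}$ are square-integrable martingale differences, hence orthogonal. So $EM_n\le C\sqrt n$, and (8) gives
$$
\hat u_n:=\sqrt n(\hat\theta_n-\theta_0)=O_P(1).\tag{9}
$$

### 2.4. Asymptotic normality

Put $G_t=\sum_k\psi_k(\theta_0)Z_{t-k}$ and $W_t=\sum_k\rho^k|Z_{t-k}|\ge1$. Both are square-integrable and $\mathcal F_{t-1}$-measurable. By (3) and (6),
$$
|\Delta_t|+|\delta'G_t|\le C|\delta|W_t,\qquad|\Delta_t-\delta'G_t|\le C|\delta|^2W_t.\tag{10}
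$$
Thus $G_t=\nabla h_t(\theta_0)$, and $J=EG_tG_t'$ is finite. If $v'Jv=0$, then $v'Z_t=B_0(L)v'G_t=0$ a.s. So $J$ is positive definite by Lemma 1. The martingale central limit theorem gives
$$
\xi_n:=n^{-1/2}\sum_t(\eta_t^2-1)G_t\xrightarrow{d}\mathcal N\big(0,(\kappa_4-1)J\big).\tag{11}
$$

We claim that for every $R>0$, almost surely and uniformly in $|u|\le R$,
$$
F_n(\theta_0+u/\sqrt n)-F_n(\theta_0)=-u'\xi_n+\tfrac12u'Ju+o(1).\tag{12}
$$
Take $\delta=u/\sqrt n$, so that $\theta\in\Theta$ for large $n$ by A6. The averages of $W_t^2$ converge a.s., so $W_n^2/n\to0$, and hence $w_n:=n^{-1/2}\max_{1\le t\le n}W_t\to0$. In particular $\max_t|\Delta_t|\le CRw_n\to0$. We treat three contributions in turn.

*The linear term.* By (3) and (6),
$$
\Big|\sum_t(1-\eta_t^2)\Delta_t+u'\xi_n\Big|\le CR^2M_n/n\to0.
$$

*The quadratic term.* By (7) and (10), for large $n$,
$$
\sum_t\eta_t^2\big|\phi(\Delta_t)-\tfrac12(\delta'G_t)^2\big|\le C|\delta|^3\sum_t\eta_t^2W_t^3\le CR^3w_n\cdot\frac1n\sum_t\eta_t^2W_t^2\to0.
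$$
Here the last average converges by the ergodic theorem, since $E\eta_t^2W_t^2=EW_t^2<\infty$. Likewise $n^{-1}\sum_t\eta_t^2G_tG_t'\to J$. Thus $\sum_tf_t(\Delta_t)$ has the expansion on the right of (12).

*The initial values.* The left side of (12) differs from $\sum_tf_t(\Delta_t)$ by exactly
$$
\sum_t\Big\{f_t(\tau_t(\theta))-f_t(\tau_t(\theta_0))+\eta_t^2(e^{-\Delta_t}-1)(e^{-\tau_t(\theta)}-1)\Big\}.
$$
For large $n$, the terms are bounded by the summable sequence $K(1+\eta_t^2)\rho^t$. For fixed $t$, the function $\tau_t(\cdot)$ is continuous at $\theta_0$ uniformly in $n$, by I2, (10) and the recursion $B_\theta(L)\tau_t=0$. So each term tends to $0$ uniformly in $|u|\le R$. Dominated convergence completes the proof of (12).

Finally, let $u_n^*=J^{-1}\xi_n$. On the event $\{|\hat u_n|\le R,\ |u_n^*|\le R\}$, (12) gives
$$
0\ge F_n(\hat\theta_n)-F_n(\theta_0+u_n^*/\sqrt n)=\tfrac12(\hat u_n-u_n^*)'J(\hat u_n-u_n^*)+o(1).
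$$
By (9) and (11), this event has probability arbitrarily close to $1$, uniformly in $n$, when $R$ is large. Hence $\hat u_n=J^{-1}\xi_n+o_P(1)$, and (11) proves (b). ∎

## 3. Comparison with the original hypotheses

### A7 implies A7′

Let $r=\max(p,q)$, pad the true coefficients with zeros, and put $a_i(y)=\alpha_{i+}1_{\{y>0\}}+\alpha_{i-}1_{\{y<0\}}$ and $\mu_i=a_i+\beta_i$. Then
$$
h_t=\nu_t+\sum_{i=1}^r\mu_i(\eta_{t-i})h_{t-i},\qquad\nu_t=\omega+\sum_{i=1}^qa_i(\eta_{t-i})\log\eta_{t-i}^2.\tag{13}
$$
Let $\bar A$ be the companion matrix with first row $(\operatorname{ess\,sup}|\mu_i(\eta_0)|)_{i\le r}$. Assumption **A7** of [1] says that $Ee^{s|\log\eta_0^2|}<\infty$ for some $s>0$ and that $\bar A$ has spectral radius less than $1$.

Assume A7. The vector $V_t=(|h_t|,\dots,|h_{t-r+1}|)'$ satisfies $V_t\le\bar AV_{t-1}+(|\nu_t|,0,\dots,0)'$ componentwise, and $\bar A^NV_{t-N}\to0$ in probability. Therefore $|h_t|\le\sum_{k\ge0}\|\bar A^k\|\,|\nu_{t-k}|\in L^2$. Since $\log\epsilon_t^2=h_t+\log\eta_t^2$, A7′ follows.

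### A7′ is strictly weaker, and is needed for $J$ to be finite

Take $p=q=1$ and $\pi=P(\eta_0>0)$. Iterating (13) gives a series whose terms are products of independent factors. As noted in [1, Example 2.3], A7′ then holds whenever
$$
E(\log\eta_0^2)^2<\infty\quad\text{and}\quad\pi(\alpha_++\beta)^2+(1-\pi)(\alpha_-+\beta)^2<1.
$$
In contrast, A7 needs an exponential moment and $\max_\pm|\alpha_\pm+\beta|<1$. The Swiss franc estimates in [1, Table 1] have $\alpha_++\beta=1.000$ and $\alpha_-+\beta=0.990$. They satisfy the displayed inequality and violate A7.

Conversely, the identity $G_t=\nabla h_t(\theta_0)$ does not require A7′. If $J$ is finite, then $Z_t=B_0(L)G_t$ is square-integrable. For $q\ge1$ this forces A7′.

### The initial values

I1 is condition (4.2) of [1]. It is written there for $q-p<t\le q$, although the proof uses such a bound for every term of the criterion. The two forms differ only if $r_0<q-p$. For initial values not depending on $n$, either form is enough for us. Indeed, each $f_t$ is bounded below, so the finitely many extra terms can be absorbed into $K$ in Lemma 2. By I2 they contribute $o(1)$ to (12).

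The normality proof in [1] implicitly assumes more than I2: it differentiates $\tilde h_t(\theta)$ and bounds the gradient uniformly in $n$ and $\theta$. If the initial values do not depend on $\theta$, then I2 follows from I1 and A6. In that case the start-up values $\tilde h_t(\theta)$ are polynomials of bounded degree that are uniformly bounded on a ball, so they are equicontinuous.

For initial values that depend on $\theta$, some condition like I2 is unavoidable. Take $p=q=1$, $r_0=0$ and true $\beta\in(0,1)$. Let $F_n^a$ be the criterion started from $\epsilon_0=1$ and $\tilde h_0=a$. For a random variable $\zeta$ not depending on $a$,
$$
F_n^a(\theta_0)\to\Lambda(a)=\sum_{t\ge1}f_t\big(\beta^t(a+\zeta)\big).
$$
Dominated convergence gives $\Lambda(a)/a\to\beta/(1-\beta)>0$ as $a\to\infty$. By Section 2.4,
$$
F_n^a(\theta_0)-\min_\Theta F_n^a=\tfrac12\xi_n'J^{-1}\xi_n+o_P(1),
$$
and the limit law does not depend on $a$. So for a large fixed $a$ and all large $n$, we have $F_n^0(\theta_0)<\min_\Theta F_n^a$ with probability at least $1/2$.

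Now start from $a$ when $\theta\ne\theta_0$, and from the better of $0$ and $a$ at $\theta_0$. Then I1 holds, but $P(\hat\theta_n=\theta_0)\ge1/2$ for large $n$. Since $\kappa_4>1$ by A3, the conclusion of (b) fails.

## References

1. C. Francq, O. Wintenberger and J.-M. Zakoïan, GARCH models without positivity constraints: exponential or log GARCH? *Journal of Econometrics* 177 (2013), 34–46. arXiv:1211.2060.
2. D. Kristensen and A. Rahbek, Asymptotics of the QMLE for non-linear ARCH models. *Journal of Time Series Econometrics* 1 (2009), Article 2.
3. C. Francq, O. Wintenberger and J.-M. Zakoïan, Goodness-of-fit tests for Log-GARCH and EGARCH models. *TEST* 27 (2018), 27–51. arXiv:1601.05560.
4. G. Sucarrat, S. Grønneberg and A. Escribano, Estimation and inference in univariate and multivariate log-GARCH-X models when the conditional density is unknown. *Computational Statistics & Data Analysis* 100 (2016), 582–594.
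5. C. Francq and G. Sucarrat, An exponential chi-squared QMLE for log-GARCH models via the ARMA representation. *Journal of Financial Econometrics* 16 (2018), 129–154.
6. C. Francq and J.-M. Zakoïan, Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. *Bernoulli* 10 (2004), 605–637.
7. V. Solo, The convergence of AML. *IEEE Transactions on Automatic Control* 24 (1979), 958–962.
8. A. W. van der Vaart, *Asymptotic Statistics*. Cambridge University Press, 1998.
9. H. Furstenberg and H. Kesten, Products of random matrices. *Annals of Mathematical Statistics* 31 (1960), 457–469.
10. P. Billingsley, The Lindeberg–Lévy theorem for martingales. *Proceedings of the American Mathematical Society* 12 (1961), 788–792.
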